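\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Bounded negativity and Halphen pencils]{Bounded negativity, Halphen pencils and ten general points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that every negative curve on the blow-up of $\PP^2$ at ten very general points is a $(-1)$-curve. We prove by a descent that this conjecture follows from a statement about jumps in codimension one. It suffices that, when nine of the points become the base points of a Halphen pencil, the only new negative curve is the fiber through the tenth point. The descent uses reflections in elliptic curves of self-intersection $-1$, and its first steps give unconditionally eight-dimensional spheres of nef rays of square zero. We also show that the conjecture is equivalent to an asymptotic estimate along a single generic arc of classes. The conjecture itself is not proved.
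\end{abstract}
\maketitle

\section*{Introduction}

The Bounded Negativity Conjecture (BNC) predicts that on a smooth complex projective surface the self-intersections of reduced curves are bounded below. The Harbourne constants of \cite{BDHH} and \cite{Roulleau} were designed to attack it for blow-ups of the plane. The problem is open already for the blow-up $X$ of $\PP^2$ at ten very general points, where a precise answer is expected:

\begin{conjecture*}[$(-1)$-curves conjecture for ten points]
Every irreducible curve of negative self-intersection on $X$ is a smooth rational curve of self-intersection $-1$.
\end{conjecture*}

We identify the Picard group of any blow-up of $\PP^2$ at ten distinct points with the lattice $N=\ZZ H\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_{10}$. Let $K=-3H+\sum E_i$, so that $K^2=-1$, and put
\[
\Lambda=K^\perp,\qquad \cP=\{\theta\in N_\RR:\theta^2\geq0,\ \theta H\geq0\}.
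\]
The conjecture amounts to saying that every $\theta\in\cP$ with $\theta^2=0$ and $K\theta\geq0$ is nef on $X$ (see Lemma \ref{lem:round}). The rays of these classes form a closed nine-dimensional hemisphere.

The classes on its boundary, where $K\theta=0$, are nef by de Fernex \cite{dF}. Some nef rays with $K\theta>0$ were found in \cite{CHMR}, and \cite{CMR} gives irrational ones for more points. Nagata's conjecture, recently proved in \cite{OpenAI}, gives the ray of $\sqrt{10}H-\sum E_i$. In this paper we study the hemisphere as a whole.

A \emph{Halphen surface of index} $b\geq2$ will mean the blow-up $S$ of nine distinct points on a smooth plane cubic whose strict transform $D$ has a normal bundle of order $b$. This is one condition on the nine points. The pencil $|bD|$ is an elliptic fibration. If we blow up a tenth point of the plane lying on a smooth fiber, that fiber becomes an elliptic curve $G$ with $G^2=-1$. We call the resulting surface a \emph{pointed Halphen surface} of index $b$. Our main result is the following.

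\begin{thm}\label{thm:main}
Suppose that for each $b\geq2$ there is a pointed Halphen surface of index $b$ on which every irreducible negative curve other than $G$ has a class which is pseudo-effective on $X$. Then the $(-1)$-curves conjecture holds for ten points, and in particular BNC holds for $X$.
\end{thm}

The hypothesis does not restrict the curves of $X$. It only compares $X$ with its specializations in codimension one. Thus, if there is a counterexample on $X$, then for some $b$ every pointed Halphen surface of index $b$ carries a negative curve, other than $G$, that does not come from $X$.

For a primitive vector $F\in\Lambda\cap\cP$ with $F^2=0$ and an integer $b\geq2$, put
\[
G_{F,b}=(b-1)F-K.
\]
We call $G_{F,b}$ a \emph{Halphen class}. It satisfies $G_{F,b}^2=-1$ and $KG_{F,b}=1$. The curve $G$ above has class $G_{F_0,b}$, where
\[
F_0=E_{10}-K=3H-E_1-\dots-E_9.
\]
For $G\in N$ with $G^2=-1$, let $s_G(\theta)=\theta+2(\theta G)G$. This reflection preserves $N$ and $\cP$. Unlike the isometries induced by Cremona transformations, it moves $K$. The proof of Theorem \ref{thm:main} uses arbitrarily long products of reflections in Halphen classes. For short products we can dispense with its hypothesis. A \emph{root} is a vector of square $-2$ in $\Lambda$.

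\begin{thm}\label{thm:spheres}
Let $G_i=G_{F_i,b_i}$, $1\leq i\leq k$, be Halphen classes with $F_1,\dots,F_k$ linearly independent. Suppose that there is a homomorphism $\chi$ from $\Lambda$ to a complex elliptic curve such that $\chi(F_i)$ has order $b_i$ for each $i$ and $\ker\chi$ contains no root. Then every class in
\[
s_{G_1}\cdots s_{G_k}(\Lambda_\RR\cap\cP)
\]
is nef on $X$. If $k\leq2$, such a $\chi$ always exists.
\end{thm}

Each of these cones contains an eight-dimensional sphere of rays of square zero. Our last result shows that it would be enough to prove the conjecture approximately, along one arc ending at a generic point of the boundary of the hemisphere.

\begin{thm}\label{thm:ergodic}
For almost every nonzero $\xi\in\Lambda_\RR\cap\cP$ with $\xi^2=0$, and every $\eta\in\Lambda_\RR$ with $\eta^2=0$ and $2\xi\eta=1$, the following are equivalent:
\begin{enumerate}
\item[i)] the $(-1)$-curves conjecture holds for ten points;
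\item[ii)] for every $s\in(0,1)$, the class $\xi-stK+t^2\eta$ is nef on $X$ for all sufficiently small $t>0$.
\end{enumerate}
\end{thm}

We stress that we prove neither BNC nor the $(-1)$-curves conjecture for $X$, since we have not been able to verify the hypothesis of Theorem \ref{thm:main}.

Modifying a degeneration along a curve on which the line bundle is negative is a technique of Ciliberto and Miranda \cite{CM}. Petrakiev \cite{Petrakiev} used an indecomposable rank two bundle on the cubic through the ten points to study homogeneous interpolation. Proposition \ref{prop:reflection} applies that idea to other elliptic curves.

In the first section we describe anticanonical blow-ups. In the second we establish the reflection principle and prove Theorem \ref{thm:spheres}. The third contains the descent and the proof of Theorem \ref{thm:main}. In the last section we prove Theorem \ref{thm:ergodic} and discuss what is missing.

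\section{Ten points on a cubic}

Ampleness is a Zariski open condition on the ten points, and a nef class is a limit of rational ample classes. We will use the following consequence. Let $M$ be a connected complex submanifold of the space of ten distinct points of $\PP^2$. If a real class is nef at one point of $M$, then it is nef at a \emph{very general} point of $M$, meaning outside a countable union of proper analytic subsets. In particular, a class which is nef on one blow-up is nef on $X$.

The roots
\[
\alpha_0=H-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(1\leq i\leq9)
\]
form a basis of $\Lambda$. Their reflections generate the Weyl group $W$, which fixes $K$. We recall two classical facts (see \cite{Nagata}, \cite{Dolgachev}):
\begin{enumerate}
\item[i)] $W$ preserves the nef cone of $X$.
\item[ii)] $W$ acts with finite covolume on the hyperbolic space
\[
\HH^9=\{v\in\Lambda_\RR\cap\cP:v^2=1\},
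\]
and every orbit meets the chamber defined by $v\alpha_i\geq0$, $0\leq i\leq 9$.
\end{enumerate}

Let $Z$ be the blow-up of ten distinct points on a smooth cubic, and let $D\in|-K|$ be the strict transform of the cubic. Restriction to $D$ defines a homomorphism $\chi:\Lambda\to\Pic^0(D)$. Evaluating $\chi$ on the $\alpha_i$, one sees that the resulting map
\begin{equation}\label{eq:period}
D^{10}\to\Hom(\Lambda,\Pic^0(D))
\end{equation}
is an isogeny followed by a translation. Hence every $\chi$ with no root in its kernel comes from ten points of $D$. These points are distinct, since $\chi(E_i-E_j)\neq0$.

\begin{lem}\label{lem:anti}
Suppose that $\ker\chi$ contains no root.
\begin{enumerate}
\item[a)] Every class in $\Lambda_\RR\cap\cP$ is nef on $Z$, hence on $X$.
\item[b)] If $F\in\Lambda\cap\cP$ is primitive with $F^2=0$, then $F+K$ is the class of a smooth rational $(-1)$-curve on $Z$.
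\end{enumerate}
\end{lem}

\begin{proof}
By adjunction, a negative curve other than $D$ is a smooth rational curve of square $-1$ or $-2$. A $(-2)$-curve would be disjoint from $D$ and would give a root in $\ker\chi$, so there is none. If $E$ is a rational $(-1)$-curve, then $E-K$ has square zero and lies in $\Lambda\cap\cP$. Thus for $v\in\Lambda_\RR\cap\cP$ we have
\[
vE=v(E-K)\geq0,\qquad vD=0.
\]
The curves of nonnegative square lie in $\cP$, so a) follows.

By Riemann--Roch, $F+K$ is effective. Write $F+K=aD+R$, where $a\geq0$ and $R$ is effective and does not contain $D$. The class of $R$ is $F+(a+1)K$. Since $F$ is nef and $FR=0$, each component of $R$ is orthogonal to $F$. By the Hodge index theorem, such a component either has class $cF$, or is a rational $(-1)$-curve $E$ with $E-K=cF$. In both cases $c$ is a positive integer. Comparing the coefficients of $F$ and $K$, we find that $R$ is a single $(-1)$-curve of class $F+K$.
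\end{proof}

The following reformulation is due to de Fernex \cite{dF}.

\begin{lem}\label{lem:round}
The $(-1)$-curves conjecture holds for ten points if and only if every $\theta\in\cP$ with $\theta^2=0$ and $K\theta\geq0$ is nef on $X$.
\end{lem}

\begin{proof}
Let $\theta$ be such a class and let $\kappa=K\theta$. Then
\begin{equation}\label{eq:v}
v=\theta+\kappa K\in\Lambda_\RR\cap\cP,\qquad v^2=\kappa^2.
\end{equation}
Indeed $v=\theta$ if $\kappa=0$, and $v\theta=\kappa^2>0$ otherwise. By Lemma \ref{lem:anti} the class $v$ is nef. So $\theta E=vE+\kappa\geq0$ for every rational $(-1)$-curve $E$, and the conjecture implies that $\theta$ is nef.

Conversely, a counterexample $C$ has $KC\geq0$ by adjunction. Take $v\in\HH^9$ and let $t>0$ be such that $\theta=v+tC$ has square zero. Then $\theta\in\cP$ and $K\theta\geq0$, but
\[
\theta C=-\sqrt{(vC)^2-C^2}<0.\qedhere
\]
\end{proof}

\section{Reflections in elliptic curves}

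Let $\mathcal Y\to\Delta$ be a family of blow-ups of $\PP^2$ at ten distinct points, parametrized by a disc. Every class of $N_\RR$ extends to $\mathcal Y$.

\begin{prop}\label{prop:reflection}
Let $G$ be a smooth irreducible curve on the central fiber $Y_0$ with $G^2=-1$. Suppose that $G$ does not deform to first order in the family. If $\theta$ is nef on $Y_0$, then $s_G(\theta)$ is nef on a very general fiber.
\end{prop}

\begin{proof}
The hypothesis means that the sequence of normal bundles
\[
0\to N_{G/Y_0}\to N_{G/\mathcal Y}\to\OO_G\to0
\]
does not split. A line subbundle of $N_{G/\mathcal Y}$ of nonnegative degree cannot lie in $N_{G/Y_0}$, which has degree $-1$. It would therefore map isomorphically onto $\OO_G$ and split the sequence. So $N_{G/\mathcal Y}$ is stable, of degree $-1$.

Let $\pi:\mathcal Y'\to\mathcal Y$ be the blow-up of $G$. The new central fiber is $Y_0\cup Q$, where $Q$ is a ruled surface meeting $Y_0$ along $G$. Let $f$ be a fiber of $Q\to G$. The class $\zeta=-Q|_Q$ is the tautological class of the conormal bundle of $G$, which is stable of slope $\frac12$. By Miyaoka's criterion \cite[Thm.~3.1]{Miyaoka}, the class $\zeta-\frac12f$ is nef.

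Put $\sigma=\theta G\geq0$ and $L=s_G(\theta)=\theta+2\sigma G$, so that $LG=-\sigma$. The class $\mathcal L=\pi^*L-2\sigma Q$ satisfies
\[
\mathcal L|_{Y_0}=\theta,\qquad \mathcal L|_Q=2\sigma\bigl(\zeta-\tfrac12f\bigr).
\]
It is nef on both components of the central fiber. Thus $\mathcal L$ is a limit of rational classes which are ample on the central fiber, and hence on nearby fibers. Each of these classes is then ample on all but countably many fibers. On the fibers other than the central one, their limit is $L$.
\end{proof}

We now check the hypothesis for the fibers of a Halphen pencil. Suppose that $\mathcal Y$ is the blow-up of a smooth family $\mathcal S\to\Delta$ along a section $q$. Suppose also that $\mathcal S$ contains a family $\mathcal D$ of smooth anticanonical curves $D_t$, with normal bundles $\nu_t\in\Pic^0(D_t)$. Assume that $\nu_0$ has order $b\geq2$ and that $q(0)$ lies on a smooth member of $|bD_0|$. Let $G\subset Y_0$ be the strict transform of that member.

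\begin{lem}\label{lem:rigid}
If the section $t\mapsto\nu_t^{\otimes b}$ of the relative Picard scheme of $\mathcal D$ meets the zero section transversally at $t=0$, then $G$ does not deform to first order.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the exceptional divisor. It is disjoint from $\mathcal D$ near $t=0$. Since $H^1(Y_0,\OO)=0$, a first order deformation of $G$ is cut out by a section of $\OO(b\mathcal D-\mathcal E)$ over $\CC[t]/(t^2)$. The curve $G$ is disjoint from $D_0$, so this section trivializes $\nu_t^{\otimes b}$ modulo $t^2$. That contradicts transversality.
\end{proof}

On a pointed Halphen surface, moving the ninth point along the cubic gives a family as in Lemma \ref{lem:rigid}. We obtain:

\begin{prop}\label{prop:step}
If $\theta$ is nef on a pointed Halphen surface of index $b$, then $s_{G_{F_0,b}}(\theta)$ is nef on $X$.\qed
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
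Realize $\chi$ by ten points on a smooth cubic $D$. Denote this configuration by $p^0$ and its blow-up by $Z$. Let $U$ be a small neighborhood of $p^0$ in $(\PP^2)^{10}$, which we shrink when needed.

Let $A\subset U$ be the set of configurations lying on a cubic. At most one of the elements $\chi(E_j-K)$ vanishes, since $\chi$ kills no root. So some nine of the points lie on a unique cubic, and $A$ is the smooth hypersurface on which the remaining point belongs to that cubic.

By Lemma \ref{lem:anti}, $F_i+K$ is the class of a rational $(-1)$-curve on $Z$. This curve deforms over $U$. Contracting it gives a family $\mathcal S_i\to U$ with a section $q_i$. The image of $D$ in the fiber over $p^0$ is a smooth anticanonical curve, with normal bundle $\chi(F_i)\neq0$. The anticanonical bundle of that fiber therefore has $h^0=1$ and $h^1=0$. So the curve extends to a family $\mathcal D_i$ of smooth anticanonical curves, with normal bundles $\nu_i(p)$. Moreover $q_i(p)\in\mathcal D_i$ if and only if $p\in A$.

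Let $z_i(p)$ be the value at $\nu_i(p)^{\otimes b_i}$ of a local equation of the zero section of the relative Picard scheme. On $U\cap D^{10}\subset A$, the bundle $\nu_i$ is the value at $F_i$ of the homomorphism given by \eqref{eq:period}. Since the $F_i$ are independent, so are the restrictions of the $dz_i$ to $D^{10}$. Hence the sets
\[
M_j=\{z_1=\dots=z_j=0\},\qquad 0\leq j\leq k,
\]
form a flag of submanifolds through $p^0$, each transversal to $A$. We may take them connected.

Let $j\geq1$. Along $M_j$ the bundle $\nu_j$ has order $b_j$. The pencils $|b_jD_j(p)|$ are spanned by sections $e^{b_j}$ and $g$ depending holomorphically on $p\in M_j$, where $e$ defines $\mathcal D_j$ and $g$ has no zero on $\mathcal D_j$. Near $\mathcal D_j$, the function $e^{b_j}/g$ is locally the $b_j$-th power of a fiberwise submersion. So the members close to the multiple one are smooth, uniformly in $p$. For $p\in M_j\setminus A$, the point $q_j(p)$ is close to $\mathcal D_j$ and does not lie on it. The member through $q_j(p)$ is therefore smooth. Its strict transform has class
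\[
b_jF_j-(F_j+K)=G_j.
\]

Let $\theta\in\Lambda_\RR\cap\cP$. We show by descending induction on $j$ that
\[
\theta_j=s_{G_{j+1}}\cdots s_{G_k}(\theta)
\]
is nef at a very general point of $M_j$. For $j=k$ this holds because $\theta$ is nef on $Z$. Suppose that it holds for some $j\geq1$. Choose $p\in M_j\setminus A$ at which $\theta_j$ is nef, and a disc in $M_{j-1}$ meeting $M_j$ transversally at $p$. By Lemma \ref{lem:rigid} and Proposition \ref{prop:reflection}, the class $\theta_{j-1}$ is nef at some point of the disc. So it is nef at a very general point of $M_{j-1}$. The case $j=0$ is the first assertion.

Suppose now that $k\leq2$. Choose distinct points $\chi(F_i)$ of orders $b_i$. An elliptic curve is a divisible group of infinite rank, so $\chi$ extends to $\Lambda$ with kernel contained in the rational span of the $F_i$. For $k=1$ this span contains no root. For $k=2$, the reflection in a root $\alpha$ of the span exchanges $F_1$ and $F_2$. Then $F_1-F_2\in\ZZ\alpha$, and so $\chi(\alpha)\neq0$.
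\end{proof}

\begin{rem}
Write $(d;m_1,\dots,m_{10})$ for $dH-\sum m_iE_i$, with exponents denoting repetitions. Take $G_1=(6;2^9,1)$, $G_2=(6;2^8,1,2)$ and $\theta=E_1-K$. Theorem \ref{thm:spheres} shows that $(27;8,9^7,7^2)$ is nef on $X$. This class has square $0$ and canonical degree $4$.
\end{rem}

\section{The descent}

Let $O^+(N)$ be the group of isometries of $N$ preserving $\cP$, and let $\Omega$ be the orbit of $F_0$ under it. The group $O^+(N)$ is a lattice in the isometry group of ten-dimensional hyperbolic space, so its orbits in the boundary sphere are dense. Thus the rays of $\Omega$ are dense among the rays of square zero in $\cP$.

\begin{lem}\label{lem:chamber}
Let $\theta\in\Omega$ with $K\theta>0$. After applying an element of $W$, we have
\[
0<\theta F_0<K\theta.
\]
\end{lem}

\begin{proof}
Put $\kappa=K\theta$ and let $v$ be as in \eqref{eq:v}. We can suppose that $v$ lies in the cone $\{v\alpha_i\geq0\}\subset\Lambda_\RR$. The extremal rays of that cone are spanned by the following vectors:
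\[
\begin{array}{lcc}
 & \omega^2 & \omega F_0\\[2pt]
\omega_0=(10;3^{10}) & 10 & 3\\
\omega_1=(7;3,2^9) & 4 & 2\\
\omega_2=(14;5^2,4^8) & 18 & 4\\
\omega_{9-a}=(3a+3;(a+1)^{9-a},a^{a+1}),\quad 0\leq a\leq6\quad & a(a+1) & a
\end{array}
\]
Write $v=\sum c_i\omega_i$ with $c_i\geq0$. The reverse triangle inequality in $\cP$ gives
\[
\kappa=\sqrt{v^2}\geq\sum c_i\sqrt{\omega_i^2}\geq\sum c_i\,\omega_iF_0=vF_0=\theta F_0>0.
\]
Since $v^2>0$, the equality $\kappa=\theta F_0$ can hold only if $v$ is proportional to $\omega_1$.

In that case $\theta$ is orthogonal to the nine roots $\alpha_i$, $i\neq1$, which span a negative definite lattice. The vectors of square $-2$ in $\theta^\perp/\ZZ\theta$ then span a lattice of rank $9$. But $\theta\in\Omega$, so
\[
\theta^\perp/\ZZ\theta\simeq F_0^\perp/\ZZ F_0\simeq E_8(-1)\oplus\langle-1\rangle.
\]
In this lattice all vectors of square $-2$ lie in the first summand, which has rank $8$. So equality is impossible.
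\end{proof}

\begin{prop}\label{prop:descent}
Let $\theta\in\Omega$ satisfy $0<\theta F_0<K\theta$. There is an integer $b\geq2$ such that, for $G=G_{F_0,b}$, the class $\theta'=s_G(\theta)\in\Omega$ satisfies
\[
\theta'G>0,\qquad 0\leq K\theta'<K\theta.
\]
\end{prop}

\begin{proof}
Put $\ell=\theta F_0$ and $\kappa=K\theta$. Let $c=\lceil\kappa/(2\ell)\rceil$ and $b=c+1$. We claim that $c\ell<\kappa$. If $\kappa\leq2\ell$, then $c=1$ and this is the hypothesis. If $\kappa>2\ell$, then $c\ell<\frac{\kappa}{2}+\ell<\kappa$.

Now $\theta G=c\ell-\kappa<0$, so $\theta'G=-\theta G>0$. Moreover
\[
K\theta'=\kappa+2(c\ell-\kappa)=2c\ell-\kappa.
\]
This is nonnegative by the choice of $c$, and smaller than $\kappa$ by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on the integer $K\theta$ that every $\theta\in\Omega$ with $K\theta\geq0$ is nef on $X$. If $K\theta=0$, this is Lemma \ref{lem:anti}.

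Suppose that $K\theta>0$. Since $W$ preserves the nef cone of $X$, we can assume the conclusion of Lemma \ref{lem:chamber}. Let $b$, $G$ and $\theta'$ be given by Proposition \ref{prop:descent}. By induction, $\theta'$ is nef on $X$.

Let $Y$ be the pointed Halphen surface of index $b$ provided by the hypothesis, and let $C$ be an irreducible curve on $Y$. There are three cases:
\begin{enumerate}
\item[i)] If $C^2\geq0$, then $\theta'C\geq0$, since both classes are in $\cP$.
\item[ii)] If $C=G$, then $\theta'C>0$ by Proposition \ref{prop:descent}.
\item[iii)] Otherwise the class of $C$ is pseudo-effective on $X$, and so $\theta'C\geq0$.
\end{enumerate}
Thus $\theta'$ is nef on $Y$. By Proposition \ref{prop:step}, the class $\theta=s_G(\theta')$ is nef on $X$. This completes the induction.

The rays of these classes are dense in the hemisphere and the nef cone is closed. We conclude by Lemma \ref{lem:round}.
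\end{proof}

\section{Remarks on the nef cone}

\subsection{The action of the Weyl group}

For $v\in\Lambda_\RR\cap\cP$, let
\[
\tau(v)=\max\{s\geq0: v-sK\text{ is nef on }X\}.
\]
This is well defined by Lemma \ref{lem:anti}, and $\tau(v)\leq\sqrt{v^2}$. The function $\tau$ is homogeneous and $W$-invariant. It is concave because the nef cone is convex, so it is continuous on $\HH^9$. Put
\[
\delta=\inf_{v\in\HH^9}\tau(v)\leq1.
\]
By Lemma \ref{lem:round} and \eqref{eq:v}, the $(-1)$-curves conjecture for ten points is equivalent to $\delta=1$.

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
The points $v_t=t^{-1}\xi+t\eta$, $t>0$, describe a geodesic of $\HH^9$ which tends to the ray of $\xi$ as $t\to0$. The geodesic flow of a hyperbolic orbifold of finite volume is ergodic \cite{Hopf}, and two geodesic rays with the same endpoint are asymptotic. Hence, for almost every $\xi$ and every $\eta$, each of the sets $\{v_t:0<t<t_0\}$ has dense image in $W\backslash\HH^9$. By continuity of $\tau$,
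\[
\liminf_{t\to0}\tau(v_t)=\delta.
\]
Since $\xi-stK+t^2\eta=t(v_t-sK)$, condition ii) says that this lower limit is $1$.
\end{proof}

\subsection{What is missing}

The set of Halphen classes is stable under $W$. So Lemma \ref{lem:chamber} and Proposition \ref{prop:descent} show that the spheres obtained from the boundary of the hemisphere by products of reflections in Halphen classes contain a dense subset of the hemisphere.

In the proof of Theorem \ref{thm:spheres}, each reflection imposes one more condition on the ten points, and that argument cannot treat more than ten reflections. The hypothesis of Theorem \ref{thm:main} serves only to return to very general points after each step. We do not know how to verify it, even for $b=2$.

\end{document}
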